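# The modal logic of ccc forcing is S4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, if ZFC is consistent, the ZFC-provable modal principles of ccc forcing are exactly the theorems of S4. This answers a question of Hamkins and Löwe. The same holds for proper, semiproper, stationary-preserving, $\omega_1$-preserving and cardinal-preserving forcing. This determines the modal logic of six of the seven classes left open by Hamkins, Leibman and Löwe.

## 1. Introduction

In this paper a *forcing class* is a class $\Gamma$ of posets, defined without parameters, that provably contains the trivial poset and is closed under two-step iteration. Read $\Box\psi$ as "$\psi$ holds in every extension by a poset in $\Gamma$".

For a model $W$ of ZFC, let $\mathrm{Val}_\Gamma(W)$ be the set of modal formulas all of whose substitution instances, by sentences of set theory, hold in $W$. Let $\mathrm{ML}(\Gamma)$ be the set of formulas all of whose instances are theorems of ZFC. Always
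$$\mathsf{S4}\subseteq \mathrm{ML}(\Gamma)\subseteq \mathrm{Val}_\Gamma(W).$$

### Previous results

Hamkins and Löwe [HL] proved that the logic of all forcing is $\mathsf{S4.2}$. They showed that the axiom $.2$ can fail for ccc forcing and asked for the logic of that class.

Hamkins, Leibman and Löwe [HLL] determined the logics of several directed classes. They left open seven classes for which $.2$ fails: ccc, proper, semiproper, stationary-preserving, $\omega_1$-preserving, cardinal-preserving and countably distributive forcing. For all seven they proved the upper bound $\mathsf{S4.3}$. For $\omega_1$-preserving forcing they improved this to $\mathsf{S4.tBA}$, the logic of finite topless pre-Boolean algebras, which is strictly stronger than $\mathsf{S4}$.

Inamdar [I] bounded the logic of ccc forcing by the logic of spiked pre-Boolean algebras; see also [BL]. Xiao [X1] studied these and related logics, and in [X2] describes the ccc case as a central problem of the area. Ya'ar [Y] proved that the logic of $\sigma$-centered forcing is $\mathsf{S4.2}$. To my knowledge, the exact logic was not known for any of the seven classes.

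### New results

**Theorem 1.** *If ZFC is consistent, then $\mathrm{ML}(\Gamma)=\mathsf{S4}$ when $\Gamma$ is the class of ccc, proper, semiproper, stationary-preserving, $\omega_1$-preserving or cardinal-preserving posets.*

This follows from the next theorem, in which $L$ is any model of $\mathrm{ZFC}+V=L$.

**Theorem 2.**

**(a)** *There is a ccc extension $W$ of $L$ with $\mathrm{Val}_{\rm ccc}(W)=\mathsf{S4}$. Consequently, $\Box\varphi\in\mathrm{Val}_{\rm ccc}(L)$ if and only if $\varphi\in\mathsf{S4}$.*

**(b)** *There is a generic extension $W$ of $L$ such that $\mathrm{Val}_\Gamma(W)=\mathsf{S4}$ for every forcing class $\Gamma$ that contains all ccc posets and whose members preserve cardinals.*

**(c)** *Suppose $\Gamma$ contains all $\sigma$-centered posets and all collapses $\mathrm{Col}(\omega_1,\lambda)$, and its members preserve stationary subsets of $\omega_1$. Then $\mathrm{Val}_\Gamma(W)=\mathsf{S4}$ for every $W$ satisfying the Ground Axiom, in particular for $W=L$.*

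**(d)** *Suppose $\Gamma$ contains all collapses $\mathrm{Col}(\omega_1,\lambda)$, contains Namba forcing whenever CH holds, and its members preserve $\omega_1$. Then $\mathrm{Val}_\Gamma(L)=\mathsf{S4}$.*

A single irrevocable choice is easy to arrange: add a branch to a Suslin tree, or specialize it. To obtain $\mathsf{S4}$ we arrange an infinite sequence of choices such that *no* forcing in the class can restrict a later choice while an earlier one is still open.

For ccc forcing we construct an integer-valued coloring of pairs of countable ordinals. In every ccc extension it determines a closed set of ultrafilters on $\mathbb Z$ that is closed under addition and negation. An arithmetical argument (Proposition 5) shows that if such a set allows both outcomes of one choice, then it allows all outcomes of all later choices. For (c) and (d), the choices are ordered instead by the order in which cardinals are collapsed.

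Statements about generic extensions abbreviate statements about the forcing relation in the usual way. Standard facts used without reference are in [J].

## 2. A criterion for S4

Fix $\Gamma$ and $W$, and let $M$ range over the $\Gamma$-extensions of $W$. We write $si$ for $s^\frown\langle i\rangle$.

A *history* is a parameter-free definition of a sequence $\mathrm{hist}^M\in 2^{\le\omega}$ such that:

* **(H1)** $\mathrm{hist}^W=\emptyset$, and $\mathrm{hist}^M\subseteq \mathrm{hist}^{M'}$ whenever $M'$ is a $\Gamma$-extension of $M$.
* **(H2)** If $\mathrm{hist}^M=s$ is finite and $i<2$, then some $\Gamma$-extension of $M$ has history exactly $si$.

A *dial* is a parameter-free definition of a number $d^M\in\omega$ such that, for all $M$ and all $j<k<\omega$, some $\Gamma$-extension of $M$ satisfies $d\equiv j \pmod k$. The dial need not be independent of the history.

The next lemma uses the labeling method of [HL, HLL]. It is close to the tree labelings of Hamkins [H]. The use of a dial only in maximal clusters follows Ya'ar [Y].

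**Lemma 3.** *If there are a history and a dial, then $\mathrm{Val}_\Gamma(W)=\mathsf{S4}$.*

*Proof.* Let $\varphi\notin\mathsf{S4}$. By the finite model property, $\varphi$ fails at a world $x_0$ of a Kripke model on a finite preorder $(\{x_0,\dots,x_{N-1}\},\le)$. Define $\ell(\emptyset)=x_0$ and $\ell(s0)=\ell(s)$. Put $\ell(s1)=x_{|s|\bmod N}$ if that world is $\ge\ell(s)$, and $\ell(s1)=\ell(s)$ otherwise. Then $\ell$ is monotone, and every $x\ge \ell(s)$ equals $\ell(t)$ for some $t\supseteq s$.

A cluster is an equivalence class of the preorder. For each cluster $c$, fix a maximal cluster $c^*\ge c$ and an enumeration of $c^*$.

If $\mathrm{hist}^M$ is finite, label $M$ by $\ell(\mathrm{hist}^M)$. If it is infinite, the worlds $\ell(\mathrm{hist}^M{\restriction}n)$ eventually lie in one cluster $c$. In that case label $M$ by the element of $c^*$ with index $d^M\bmod |c^*|$.

The labels of the $\Gamma$-extensions of $M$ are exactly the worlds above the label of $M$. For finite histories this follows from (H1) and (H2). An infinite history never changes, and the dial then reaches every element of $c^*$.

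Substitute for each variable $p$ the sentence "the label of the universe is a world at which $p$ is true". By induction on formulas, the instance of a formula holds in $M$ exactly when the formula holds at the label of $M$. Since $W$ has label $x_0$, the instance of $\varphi$ fails in $W$. ∎

## 3. Closed sets of ultrafilters on the integers

Let $\beta\mathbb Z$ be the compact space of ultrafilters on $\mathbb Z$. Put $-u=\{-A:A\in u\}$, and define $u+v$ by
$$A\in u+v\iff \{g:\{h:g+h\in A\}\in v\}\in u .$$
Call $S\subseteq\beta\mathbb Z$ *stable* if it is nonempty, topologically closed, closed under $+$ and $-$, and does not contain the principal ultrafilter at $0$.

Let $\nu$ be the $3$-adic valuation. For $f:\mathbb Z\to\mathbb Z$, write $f(u)$ for the limit of $f$ along $u$ in the $3$-adic integers $\mathbb Z_3$. This is a continuous function of $u$. We write $[P]$ for the truth value, $0$ or $1$, of a statement $P$.

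Every integer $g\neq0$ has a unique balanced ternary expansion
$$g=\sum_{l=1}^m\varepsilon_l3^{k_l},\qquad \varepsilon_l=\pm1,\quad 0\le k_1<\dots<k_m .$$
Here $\operatorname{sgn} g=\varepsilon_m$ and $|g|\ge (3^{k_m}+1)/2\ge m$. For $1\le l<m$, let $g^{(l)}=\sum_{r>l}\varepsilon_r3^{k_r}$, which is nonzero.

By recursion on $s\in2^{<\omega}$, define $f_s:\mathbb Z\to\mathbb Z$ and $b_s:\mathbb Z\setminus\{0\}\to 2$. Put $f_s(0)=0$, and for $g\ne0$ put
$$f_\emptyset(g)=g,\qquad b_s(g)=\nu(f_s(g))\bmod 2,\qquad f_{si}(g)=g+\sum_{l=1}^{m-1}\varepsilon_l\,[\,b_s(g^{(l)})\ne i\,].$$
Since $|g|\ge m$, we have $f_s(g)\neq0$, so $b_s$ is well defined. By induction, $f_s(-g)=-f_s(g)$ and $b_s(-g)=b_s(g)$.

Define $H_s\subseteq\mathbb Z$ and $K_s\subseteq\beta\mathbb Z$ by
$$H_\emptyset=\mathbb Z\setminus\{0\},\qquad H_{si}=\{g\in H_s:b_s(g)=i\},$$
$$K_\emptyset=\beta\mathbb Z,\qquad K_{si}=\{u\in K_s: f_s(u)=0\text{ and }H_{si}\in u\}.$$
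Thus $H_s$ is the disjoint union of $H_{s0}$ and $H_{s1}$. All these sets are invariant under negation, and each $K_s$ is closed.

**Lemma 4.** *Let $g\neq 0$ and $i,j<2$.*

1. *If $v\in K_s$, then $f_s(g+h)=f_s(g)+f_s(h)$ for $v$-most $h$.*
2. *If $v\in K_{sj}$, then $g+h\ne0$ and $b_s(g+h)=b_s(g)$ for $v$-most $h$.*
3. *If $v\in K_{sj}$, then $f_{si}(g+h)=f_{si}(g)+f_{si}(h)+[i\ne j]\operatorname{sgn} g$ for $v$-most $h$.*
4. *If $v\in K_{sj}$ and $g\in H_{si}$, then $g+h\in H_{si}$ for $v$-most $h$.*

*Consequently $K_s$ is closed under $+$, the map $f_s:K_s\to\mathbb Z_3$ is additive, and $K_{si}+K_{sj}\subseteq K_{si}$.*

*Proof.* Item 1 is trivial for $s=\emptyset$. Assume it for $s$, and let $v\in K_{sj}$. Since $f_s(v)=0$, we have $\nu(f_s(h))>\nu(f_s(g))$ for $v$-most $h$. With item 1 this gives item 2.

Since $v\in K_0\cup K_1$, $v$-most $h$ are nonzero and divisible by $3^{k_m+1}$. For such $h$, the expansion of $g+h$ is that of $g$ followed by that of $h$. Hence
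$$f_{si}(g+h)=g+\sum_{l=1}^{m-1}\varepsilon_l[\,b_s(g^{(l)}+h)\ne i\,]+\varepsilon_m[\,b_s(h)\neq i\,]+f_{si}(h).$$
For $v$-most $h$ we have $b_s(h)=j$ and, by item 2, $b_s(g^{(l)}+h)=b_s(g^{(l)})$ for all $l$. This proves item 3. The case $i=j$ is item 1 for $si$, which completes the induction.

Item 4 follows by applying item 2 to $s$ and its initial segments. The last sentence of the lemma follows from items 1 and 4 by induction on $s$. ∎

Say that $S$ *decides* $t$ if $H_t\in u$ for every $u\in S$. For stable $S$, the decided sequences form a nonempty chain that is closed under initial segments.

**Proposition 5.** *If a stable set $S$ decides $s$, but decides neither $s0$ nor $s1$, then $S$ meets $K_t$ for every $t\supseteq s$.*

*Proof.* We first prove two claims about an arbitrary $r\in 2^{<\omega}$.

*Claim 1. If $f_r$ takes a nonzero value on $S\cap K_r$, then $S$ meets both $K_{r0}$ and $K_{r1}$.*

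The set $f_r[S\cap K_r]$ is a nontrivial closed subgroup of $\mathbb Z_3$, so it contains $3^l$ for all large $l$. If $u\in S\cap K_r$ and $f_r(u)=3^l$ with $l\equiv i\pmod 2$, then $H_{ri}\in u$. So the decreasing closed sets
$$\{u\in S\cap K_r: H_{ri}\in u,\ f_r(u)\in3^n\mathbb Z_3\}\qquad(n<\omega)$$
are nonempty. By compactness their intersection, which is $S\cap K_{ri}$, is nonempty.

*Claim 2. If $S$ meets both $K_{r0}$ and $K_{r1}$, then $f_{ri}$ takes a nonzero value on $S\cap K_{ri}$, for each $i<2$.*

Take $u\in S\cap K_{ri}$ and $v\in S\cap K_{r(1-i)}$. Let $\varepsilon=\pm 1$ be the sign of $u$-most integers. The ultrafilters $u$, $u+v$ and $(-u)+v$ all lie in $S\cap K_{ri}$. By Lemma 4(3),
$$f_{ri}(u+v)-f_{ri}((-u)+v)-2f_{ri}(u)=2\varepsilon\neq0 .$$
So $f_{ri}$ is nonzero at one of the three.

Now we show that $S\subseteq K_r$ for every $r\subseteq s$. Suppose $S\subseteq K_r$ and $ri\subseteq s$. Since $S$ decides $ri$, it misses $K_{r(1-i)}$. By Claim 1, $f_r$ vanishes on $S$. Hence $S\subseteq K_{ri}$.

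Next, $S$ meets both $K_{s0}$ and $K_{s1}$. If $f_s$ does not vanish on $S$, this is Claim 1. Otherwise $S\subseteq K_{s0}\cup K_{s1}$, and by hypothesis $S$ is contained in neither set.

The proposition follows by applying Claims 2 and 1 alternately. ∎

## 4. From a coloring to a history

A *coloring* is a function $w:\omega_1\times\omega_1\to\mathbb Z$ such that $w(\beta,\alpha)=-w(\alpha,\beta)$, and $w(\alpha,\beta)\neq 0$ for $\alpha\ne\beta$. A *tuple* is a nonempty finite sequence of distinct countable ordinals. A *family* is a set of pairwise disjoint tuples of the same length.

Two $n$-tuples $a,b$ are *parallel* if there is an integer $h$, their *offset*, such that
$$w(b_k,b_l)=w(a_k,a_l)\quad\text{and}\quad w(a_k,b_l)=w(a_k,a_l)+h\qquad(k,l<n).$$
Then $h=w(a_k,b_k)$ for every $k$. The relation is symmetric, with the offset changing sign. Each tuple is parallel to itself with offset $0$.

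We will use the following property of $w$.

> **(Par)** Every uncountable family has an uncountable subfamily of pairwise parallel tuples.

For $X\subseteq\omega_1$, let $D(X)=\{w(\alpha,\beta):\alpha,\beta\in X,\ \alpha\neq\beta\}$. Put
$$S_w=\{u\in\beta\mathbb Z: D(X)\in u\text{ for every uncountable }X\subseteq\omega_1\}.$$
This is modeled on Todorčević's filter $\mathcal U(T)$ of a coherent tree [T].

**Lemma 6.** *Assume* (Par). *The sets $D(X)$, for uncountable $X$, form a filter base, and $S_w$ is stable.*

*Proof.* Given uncountable $X$ and $Y$, choose an uncountable family of pairs $(x_\xi,y_\xi)\in X\times Y$. By (Par) we may assume that they are pairwise parallel. Then $w(x_\xi,x_\eta)=w(y_\xi,y_\eta)$, so
$$D(\{x_\xi:\xi<\omega_1\})\subseteq D(X)\cap D(Y).$$
Thus we have a filter base, and $S_w$ is nonempty and closed. Each $D(X)$ is symmetric and omits $0$. It remains to check closure under addition.

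Let $u,v\in S_w$ and let $X$ be uncountable. Call $g$ *frequent* if $X$ contains an uncountable family of pairs of color $g$. For each other $g$, remove from $X$ the entries of a maximal family of pairs of color $g$. This removes only countably many points, and every color on the remainder is frequent. So the set of frequent colors belongs to $u$.

For frequent $g$, take an uncountable family of pairwise parallel pairs $(\alpha_\xi,\beta_\xi)$ from $X$ of color $g$. Then $w(\alpha_\xi,\beta_\eta)=g+w(\alpha_\xi,\alpha_\eta)$. Hence
$$g+D(\{\alpha_\xi:\xi<\omega_1\})\subseteq D(X),$$
so $g+h\in D(X)$ for $v$-most $h$. Therefore $D(X)\in u+v$. ∎

By the lemma, $S_w$ decides $t$ exactly when $D(X)\subseteq H_t$ for some uncountable $X$. So under (Par) we may define
$$\mathrm{hist}=\bigcup\{t\in 2^{<\omega}: D(X)\subseteq H_t\text{ for some uncountable }X\}\in 2^{\le\omega}.$$

**Lemma 7.** *Assume* (Par), *and suppose $\mathrm{hist}=s$ is finite. Let $t=si$. Some ccc poset forces both of the following:*

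* *$D(X)\subseteq H_t$ for some uncountable $X$.*
* *$D(Y)$ meets both $H_{t0}$ and $H_{t1}$ for every uncountable $Y$.*

*Proof.* Let $\mathbb P$ consist of the finite $p\subseteq\omega_1$ with $D(p)\subseteq H_t$, ordered by reverse inclusion.

*Claim. Given $j<2$, conditions $p_\xi$ and distinct ordinals $\alpha_\xi$ $(\xi<\omega_1)$, there are $\xi\neq\eta$ with $p_\xi\cup p_\eta\in\mathbb P$ and $w(\alpha_\xi,\alpha_\eta)\in H_{tj}$.*

Thin out so that the sets $p_\xi\cup\{\alpha_\xi\}$ form a $\Delta$-system whose root contains no $\alpha_\xi$. Enumerate the part outside the root as a tuple $e^\xi$ with $e^\xi_0=\alpha_\xi$. We may assume that these tuples have the same length and are pairwise parallel, and that $I=\{k:e^\xi_k\in p_\xi\}$ is independent of $\xi$. The integers $g_{kl}=w(e^\xi_k,e^\xi_l)$ do not depend on $\xi$. They lie in $H_t$ for distinct $k,l\in I$.

By Proposition 5 there is $v\in S_w\cap K_{tj}$. In particular $v\in K_t$. By Lemma 4(4), the set
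$$B=\{h\in H_{tj}: g_{kl}+h\in H_t\text{ for all distinct }k,l\in I\}$$
belongs to $v$. So does $D(\{\alpha_\xi:\xi<\omega_1\})$. Choose $\xi\ne\eta$ with $h=w(\alpha_\xi,\alpha_\eta)\in B$.

For all $k,l\in I$, including $k=l$, we have $w(e^\xi_k,e^\eta_l)=g_{kl}+h\in H_t$. Since $H_t$ is symmetric, $p_\xi\cup p_\eta\in\mathbb P$. This proves the claim.

The claim implies that $\mathbb P$ is ccc. All singletons are conditions, so by the ccc some $p$ forces that the union of the generic filter is uncountable. Forcing below $p$ gives the first conclusion.

Suppose $q\le p$ forces that $\dot Y$ is uncountable. Choose distinct $\alpha_\xi$ and conditions $p_\xi\le q$ forcing $\alpha_\xi\in\dot Y$. For either $j$, the claim gives an extension of $q$ forcing that $D(\dot Y)$ meets $H_{tj}$. The second conclusion follows by density. ∎

**Corollary 8.** *Suppose $\Gamma$ contains all ccc posets and its members preserve $\omega_1$. Let $w\in W$ be a coloring such that:*

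* *one parameter-free formula defines $w$ in all $\Gamma$-extensions of $W$;*
* (Par) *holds in all $\Gamma$-extensions of $W$;*
* *in $W$, $D(X)$ meets both $H_0$ and $H_1$ for every uncountable $X$.*

*Then $\mathrm{Val}_\Gamma(W)=\mathsf{S4}$.*

*Proof.* (H1) follows from the last hypothesis and the preservation of $\omega_1$. (H2) is Lemma 7.

Define $d<\omega$ by $2^{\aleph_0}=\aleph_{\omega\cdot\alpha+d}$. Adding $(2^{\aleph_0})^{+n}$ Cohen reals increases $d$ by $n$, so $d$ is a dial. Apply Lemma 3. ∎

## 5. The ccc case

Call a coloring *rich* if, for every uncountable family of $n$-tuples and every $n\times n$ matrix $(m_{kl})$ of nonzero integers, the family has distinct members $a,b$ with $w(a_k,b_l)=m_{kl}$ for all $k,l$. The following is standard; compare [Ga].

**Lemma 9.** *CH implies that there is a rich coloring. In any model, a rich coloring can be added by a ccc poset of size $\aleph_1$.*

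*Proof.* Under CH, list the countably infinite families as $A_\xi$ $(\xi<\omega_1)$. Define $w(\alpha,\beta)$ for $\alpha<\beta$ by recursion on $\beta$, meeting the following requirements. Suppose $A_\xi$ consists of $n$-tuples, $F$ is a finite set of ordinals above $\xi$ and above all entries of $A_\xi$, and $\pi:n\times F\to\mathbb Z\setminus\{0\}$. Then infinitely many $a\in A_\xi$ must satisfy $w(a_k,\gamma)=\pi(k,\gamma)$ for all $k<n$ and $\gamma\in F$.

There are countably many requirements with $\max F=\beta$. By induction, each supplies infinitely many disjoint tuples for which only the values $w(a_k,\beta)$ remain to be set. So we can serve every requirement infinitely often in $\omega$ steps, and then set the remaining values arbitrarily. To verify richness for an uncountable family $A$, take $A_\xi\subseteq A$ and any sufficiently high $b\in A$.

For the second assertion, force with colorings of finite subsets of $\omega_1$. This poset is ccc by the $\Delta$-system lemma. Suppose conditions $p_\xi$ force pairwise disjoint tuples $a^\xi$, contained in their domains, into a given family. Thin out to a $\Delta$-system whose root misses the tuples and on whose root the conditions agree. Any two of them can then be amalgamated with the prescribed values between their tuples. ∎

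**Lemma 10.** *Let $w$ be rich in a model $V_0$. Then $V_0$ has a ccc poset $\mathbb Q$, of size at most $2^{\aleph_1}$, forcing:*

1. *Every family in $V_0$ is a countable union of subfamilies of pairwise parallel tuples.*
2. *For every uncountable $X$, $D(X)$ meets both $H_0$ and $H_1$.*

*Proof.* A condition is a finite function $q$ into $\omega$, defined on pairs $(A,a)$ where $A$ is a family and $a\in A$. We require that $a$ and $b$ be parallel whenever $q(A,a)=q(A,b)$. Conditions are ordered by extension. Any new pair can be given an unused label, so $\mathbb Q$ forces item 1.

As in Lemma 7, the ccc and item 2 follow from this claim.

*Claim. Given $j<2$, conditions $q_\xi$ and distinct ordinals $\alpha_\xi$ $(\xi<\omega_1)$, there are $\xi\ne\eta$ with $q_\xi\cup q_\eta\in\mathbb Q$ and $w(\alpha_\xi,\alpha_\eta)\in H_j$.*

Let $\mathcal A_\xi$ be the finite set of families mentioned by $q_\xi$. Let $F_\xi$ consist of $\alpha_\xi$ and the entries of the tuples labeled by $q_\xi$. Thin out so that the $\mathcal A_\xi$ and the $F_\xi$ form $\Delta$-systems, with roots $\mathcal A$ and $R$, and $\alpha_\xi\notin R$.

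Each $A\in\mathcal A$ has only finitely many members meeting $R$. After discarding finitely many $\xi$, no such member meets any $F_\xi\setminus R$. Consequently, if $A\in\mathcal A$ and $(A,a)\in\operatorname{dom}q_\xi$, then $a$ lies entirely in $R$ or entirely in $F_\xi\setminus R$.

Enumerate $F_\xi\setminus R$ as a tuple $e^\xi$ with $e^\xi_0=\alpha_\xi$. Thin out so that its length and the integers $g_{kl}=w(e^\xi_k,e^\xi_l)$ are independent of $\xi$. Arrange also that the map fixing $R$ and sending $e^\xi$ to $e^\eta$ carries $q_\xi(A,\cdot)$ to $q_\eta(A,\cdot)$ for every $A\in\mathcal A$.

The set $H_j$ is infinite, so there is $h\in H_j$ with all $g_{kl}+h\ne0$. By richness there are $\xi\neq\eta$ with
$$w(e^\xi_k,e^\eta_l)=g_{kl}+h\quad\text{for all }k,l.$$
In particular $w(\alpha_\xi,\alpha_\eta)=h$. The union $q_\xi\cup q_\eta$ is a function.

The only new requirements concern some $A\in\mathcal A$, a tuple $a$ in $F_\xi\setminus R$, and a tuple $b'$ in $F_\eta\setminus R$ with $q_\xi(A,a)=q_\eta(A,b')$. Let $b$ be the copy of $b'$ in $F_\xi\setminus R$. Then $q_\xi(A,a)=q_\xi(A,b)$, so $a$ and $b$ are parallel, say with offset $g$. Therefore
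$$w(b'_k,b'_l)=w(b_k,b_l)=w(a_k,a_l),$$
$$w(a_k,b'_l)=w(a_k,b_l)+h=w(a_k,a_l)+g+h .$$
So $a$ and $b'$ are parallel, and $q_\xi\cup q_\eta$ is a condition. ∎

**Lemma 11.** *With $V_0$ and $\mathbb Q$ as above, let $M$ be an extension of $V_0^{\mathbb Q}$ with the same $\omega_1$. Suppose that for every club $E\subseteq\omega_1$ in $M$ there is a club $C\in V_0$ with $E\setminus C$ uncountable. Then* (Par) *holds in $M$.*

*Proof.* Let $B\in M$ be an uncountable family of $n$-tuples. Let $E$ be the club of limit ordinals $\delta$ such that every interval $(\gamma,\delta)$ with $\gamma<\delta$ contains a member of $B$. Choose $C$ as in the hypothesis, with $0\in C$.

The intervals $[\gamma,\gamma')$ between consecutive points of $C$ are countable. Each one that meets $E\setminus C$ contains a member of $B$. So uncountably many members of $B$ lie within a single such interval.

In $V_0$, enumerate the $n$-tuples within each interval in order type at most $\omega$. For each $k$, the $k$-th tuples of the various intervals form a family $A_k\in V_0$. Some $A_k\cap B$ is uncountable. Now apply Lemma 10(1). ∎

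**Proof of Theorem 2(a).** In $L$, let $w$ be the $<_L$-least rich coloring. This defines $w$ in every extension of $L$. Let $V_0=L$ and $W=L^{\mathbb Q}$.

A ccc extension $M$ of $W$ is a ccc extension of $L$. So every club $E\in M$ contains a club $C_0\in L$. If $C$ is the set of limit points of $C_0$, then $E\setminus C$ is uncountable. Thus $M$ satisfies (Par) by Lemma 11. Lemma 10(2) and Corollary 8 give $\mathrm{Val}_{\rm ccc}(W)=\mathsf{S4}$.

Finally, if an instance of $\varphi$ fails in $W$, then the corresponding instance of $\Box\varphi$ fails in $L$. ∎

## 6. Cardinal-preserving forcing

We need a model $V_0$ for which the hypothesis of Lemma 11 survives all cardinal-preserving forcing. The next lemma is a form of the Abraham–Shelah theorem on clubs with small intersections [AS2]. I include a proof of the exact statement needed.

**Lemma 12.** *Assume GCH. There is a proper $\aleph_2$-cc poset of size $\aleph_2$ that adds clubs $C_\alpha\subseteq\omega_1$ $(\alpha<\omega_2)$ with the following property. In every further extension with the same $\omega_1$ and $\omega_2$, each uncountable $E\subseteq\omega_1$ has $E\setminus C_\alpha$ uncountable for some $\alpha$.*

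*Proof.* Fix distinct sets $z_\alpha\subseteq\omega_1$ $(\alpha<\omega_2)$, and put $\Delta(\alpha,\beta)=\min(z_\alpha\triangle z_\beta)$. It suffices to arrange that
$$C_\alpha\cap C_\beta\cap\Delta(\alpha,\beta)\text{ is finite whenever }\alpha\ne\beta.\tag{$*$}$$
Indeed, suppose every $E\setminus C_\alpha$ is countable. Then $\aleph_2$ of the clubs contain the same tail $E\setminus\gamma$. Choose $\delta$ with $E\cap(\gamma,\delta)$ infinite. By CH in the ground model, two of these clubs have indices with $z_\alpha\cap\delta=z_\beta\cap\delta$. This contradicts $(*)$.

We use finite *symmetric systems* of countable elementary submodels of $H(\omega_2)$, expanded by a predicate for $\langle z_\alpha:\alpha<\omega_2\rangle$. Write $\delta_N=N\cap\omega_1$. We need only the following standard consequences of [AM, Definition 2.1 and Lemmas 2.3, 2.4]. Here $\mathcal N$ and $\mathcal W$ denote symmetric systems.

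* **(S1)** If $N$ is such a submodel and $\mathcal N\in N$, then $\mathcal N\cup\{N\}$ is a symmetric system.
* **(S2)** If $N,N'\in\mathcal N$ and $\delta_{N'}<\delta_N$, then $N'\cap N$ is a subset of a member of $\mathcal N\cap N$.
* **(S3)** If $N\in\mathcal N$ and $\mathcal N\cap N\subseteq\mathcal W\in N$, then $\mathcal N\cup\mathcal W$ is contained in a symmetric system.
* **(S4)** Under CH, among any $\aleph_2$ symmetric systems there are $\aleph_2$ whose pairwise unions are symmetric systems.

A condition $p$ has four coordinates:

* a symmetric system $\mathcal N_p$;
* a subset $\mathcal M_p\subseteq\mathcal N_p$, which determines $C^p_\alpha=\{\delta_N:\alpha\in N\in\mathcal M_p\}$ for every $\alpha<\omega_2$;
* a finite set $F_p\subseteq\omega_2$;
* a finite set $I_p$ of triples $(\alpha,\gamma,\gamma')$ with $\alpha\in F_p$, $\gamma<\gamma'<\omega_1$ and $C^p_\alpha\cap(\gamma,\gamma']=\emptyset$.

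Put $q\le p$ if each coordinate of $q$ includes that of $p$, and for all distinct $\alpha,\beta\in F_p$,
$$C^q_\alpha\cap C^q_\beta\cap\Delta(\alpha,\beta)=C^p_\alpha\cap C^p_\beta\cap\Delta(\alpha,\beta).$$
The poset has size $\aleph_2$. Let $C_\alpha$ be the union of the sets $C^p_\alpha$ over the generic filter.

If $p\in N$, then adding $N$ to $\mathcal N_p$ and $\mathcal M_p$ gives an extension $p^N$. So $C_\alpha$ is unbounded. If a limit ordinal $\delta$ is not in $C^p_\alpha$, we can add $\alpha$ to $F_p$ and some triple $(\alpha,\gamma,\delta)$ to $I_p$. So $C_\alpha$ is closed. Adding $\alpha$ and $\beta$ to $F_p$ secures $(*)$.

*Chain condition.* Given $\aleph_2$ conditions, apply (S4). Using CH, thin out further so that the countable sets $F_p\cup(\omega_2\cap\bigcup\mathcal N_p)$ form a $\Delta$-system, and $C^p_\alpha$ is independent of $p$ for $\alpha$ in the root. Let $r$ be the coordinatewise union of two of them, $p$ and $q$. Then $C^r_\alpha=C^p_\alpha$ for $\alpha\in F_p$, and likewise for $q$. So $r$ is a common extension.

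*Properness.* Let $N^*\prec H(\theta)$ be countable, with $\theta$ large, and let it contain $p$ and all the parameters. Put $N=N^*\cap H(\omega_2)$ and $\delta=\delta_N$. Let $\mathcal D\in N^*$ be dense open, and let $q\le p^N$ belong to $\mathcal D$. We find a member of $\mathcal D\cap N^*$ compatible with $q$.

Put $F=F_q\cap N$ and $U=\omega_2\cap\bigcup(\mathcal N_q\cap N)$. Then $U\in N$ and $U\subseteq N$. Choose $\eta<\delta$ above each of the following ordinals that is below $\delta$: the $\delta_{N'}$ for $N'\in\mathcal N_q$, the endpoints of intervals in $I_q$, and the $\Delta(\alpha,\beta)$ for distinct $\alpha,\beta\in F$. By elementarity there is $\bar q\in\mathcal D\cap N^*$ that shares these properties of $q$:
$$\mathcal N_q\cap N\subseteq\mathcal N_{\bar q},\qquad F\subseteq F_{\bar q},\qquad (F_{\bar q}\setminus F)\cap U=\emptyset,$$
$$C^{\bar q}_\alpha\cap\eta=C^q_\alpha\cap\eta\quad\text{for }\alpha\in F.$$
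By (S3), choose a symmetric system $\mathcal N_r\supseteq\mathcal N_q\cup\mathcal N_{\bar q}$. Let the other three coordinates of $r$ be the unions of those of $q$ and $\bar q$. Then $C^r_\alpha=C^q_\alpha\cup C^{\bar q}_\alpha$.

For $\alpha\in F_{\bar q}$ we have $C^r_\alpha\cap\delta=C^{\bar q}_\alpha$. For $\alpha\in F$ this follows from the choice of $\eta$ and $\bar q$. For the other $\alpha$, we have $\alpha\in N\setminus U$, so (S2) gives $C^q_\alpha\cap\delta=\emptyset$. All intervals and $\Delta$-values of $\bar q$ lie below $\delta$. Hence $r$ obeys the restrictions imposed by $\bar q$.

For $\alpha\in F_q$, the set $C^r_\alpha\setminus C^q_\alpha$ lies in $[\eta,\delta)$, and it is empty unless $\alpha\in F$. If $\alpha\in F$, then $\delta\in C^q_\alpha$, so the intervals that $q$ attaches to $\alpha$ miss $[\eta,\delta)$. No $C^q_\beta$ meets $[\eta,\delta)$. So distinct $\alpha,\beta\in F_q$ can acquire a new common point only if both lie in $F$, and then $\Delta(\alpha,\beta)<\eta$. Hence $r$ also obeys the restrictions imposed by $q$.

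Thus $r$ is a condition extending $q$ and $\bar q$, and $p^N$ is $N^*$-generic. ∎

**Proof of Theorem 2(b).** Over $L$, add the clubs of Lemma 12, and then add a rich coloring $w$ by Lemma 9. Call the result $V_0$, and force with the poset $\mathbb Q$ of Lemma 10. These three steps preserve cardinals, and GCH still holds at all uncountable cardinals.

It remains to make $w$ definable. Code it canonically by a set $A\subseteq\omega_1$, and put $\mu_\xi=\aleph_{\omega\cdot(\xi+1)+1}$. Obtain $W$ by forcing with the full-support product
$$\prod_{\xi\in A}\mathrm{Col}(\mu_\xi,\mu_\xi^+).$$
This adds no subsets of $\omega_2$. If $\xi\notin A$, the part of the product above $\xi$ is ${<}\mu_{\xi+1}$-closed, and the part below $\xi$ has size less than $\mu_\xi$. So $\mu_\xi^+$ is collapsed exactly when $\xi\in A$. It follows that
$$A=\{\xi<\omega_1:\aleph^L_{\omega\cdot(\xi+1)+2}\text{ is not a cardinal}\}$$
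in every cardinal-preserving extension of $W$.

Every such extension satisfies (Par), by Lemmas 12 and 11. Lemma 10(2) still holds in $W$. Apply Corollary 8. ∎

## 7. Classes that can collapse cardinals

In this section $\Gamma$ contains all collapses $\mathrm{Col}(\omega_1,\lambda)$, and its members preserve $\omega_1$. The model $W$ satisfies the Ground Axiom: it is not a nontrivial set-generic extension of an inner model. By Usuba's theorem that the mantle is invariant under set forcing [U], $W$ is definable without parameters in its generic extensions. For $W=L$ this is immediate.

Let $M$ be an extension of $W$ by a poset $\mathbb P$. Call a cardinal $\lambda\ge\omega_2^M$ of $M$ *suitable* if $\lambda>|\mathbb P|^W$ and $M\models\lambda^\omega=\lambda$. There are arbitrarily large suitable cardinals, and the successor of a suitable cardinal is suitable.

Let $\lambda$ be suitable, and let $\kappa=\lambda^+$, which is the same in $W$ and $M$. The extension $M_1$ of $M$ by $\mathrm{Col}(\omega_1,\lambda)$ has these properties:

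> **(†)** $M_1$ satisfies CH and $\omega_2=\kappa$. It is a $\kappa$-cc extension of $W$. It equals $W[A]$ for some $A\subseteq\omega_1$.

For the last point, regard the $\mathbb P$-generic filter as a subset of $\lambda$. Let $A$ code the pullbacks of this subset and of the order of $\lambda$ along the generic surjection $\omega_1\to\lambda$.

By (†), the number $d$ defined by $\omega_2=\aleph^W_{\omega\cdot\alpha+d}$ is a dial.

To obtain a history, we define in each $\Gamma$-extension $M$ of $W$ a set $Z^M\subseteq\omega_2^M$ of *signals*. Each signal carries a bit that depends only on the ordinal and on $W$. We will verify:

* **(Z1)** $Z^W=\emptyset$, and $Z^{M'}\cap\omega_2^M=Z^M$ for every $\Gamma$-extension $M'$ of $M$.
* **(Z2)** For each $i<2$, some $\Gamma$-extension of $M$ has exactly one new signal, and it carries the bit $i$.

List the bits of the first $\omega$ signals in increasing order, or of all signals if there are finitely many. By (Z1) and (Z2) this is a history. So Lemma 3 reduces parts (c) and (d) to the construction of signals.

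### Proof of Theorem 2(d)

Here $W=L$. A signal is an ordinal of countable cofinality of the form $\aleph^L_{\omega\cdot\alpha+2+2i}$ with $i<2$. It carries the bit $i$.

A signal $\kappa$ is regular in $L$. By Jensen's covering theorem, a countable cofinal subset of $\kappa$ is contained in a constructible subset of $\kappa$ of size at most $\aleph_1$. That set has order type $\kappa$. Hence $Z^M\subseteq\omega_2^M$.

Every limit ordinal below $\omega_2^M$ has cofinality $\omega$ or $\omega_1$ in $M$, and an extension preserving $\omega_1$ cannot change this cofinality. This proves (Z1).

For (Z2), take $\lambda=\aleph^L_{\omega\cdot\alpha+1+2i}$ with $\alpha$ large. It is suitable, because GCH holds in $M$ at all large cardinals. Pass to $M_1$ as in (†). This adds no countable sequences, and hence no signals.

The model $M_1=L[A]$ satisfies GCH, so its Namba forcing has size $\kappa^+$. This forcing gives $\kappa$ countable cofinality and preserves all cofinalities $\ge\kappa^{++}$. The ordinal $(\kappa^+)^L$ does not have the form required of a signal. So $\kappa$ is the only new signal, and it carries the bit $i$. ∎

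### A coding lemma

The next lemma is a standard game argument; compare [AS1, Gi, V]. For an inner model $V'$ and a set of ordinals $x$, we write $V'[x]$ for the model they generate.

**Lemma 13.** *Let $V'$ be an inner model of ZFC such that every club subset of $\omega_2$ contains a club belonging to $V'$. Then for every $r\subseteq\omega$, the set $\{x\in[\omega_2]^\omega:r\in V'[x]\}$ is stationary.*

*Proof.* We may assume that $r=\{n_0<n_1<\cdots\}$ is infinite. Given $F:[\omega_2]^{<\omega}\to\omega_2$, we find a countable $F$-closed set $x$ with $r\in V'[x]$.

Consider the following game on ordinals below $\omega_2$. In round $k$, player II plays $\beta_k$, player I plays $\gamma_k\ge\beta_k$, and II plays $\xi_k\ge\gamma_k$. Player II wins if the $F$-closure of $\{\xi_k:k<\omega\}$ misses every interval $[\beta_k,\gamma_k)$. The game is closed for II, and hence determined.

Let $\sigma$ be a strategy for I. Choose $\zeta_0<\zeta_1<\cdots$ of cofinality $\omega_1$, each closed under $\sigma$. Let $y$ be the $F$-closure of $\{\zeta_k:k<\omega\}$. Let II play $\beta_k=\sup(y\cap\zeta_k)+1$ and $\xi_k=\zeta_k$. Then $\gamma_k<\zeta_k$, so $[\beta_k,\gamma_k)$ misses $y$, and II defeats $\sigma$. Therefore II has a winning strategy $\tau$.

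By hypothesis, $V'$ contains an increasing sequence $\langle\delta_n:n<\omega\rangle$ of ordinals below $\omega_2$ that are closed under $\tau$. Let I play $\gamma_k=\delta_{n_k}$ against $\tau$. This is legal, because $\beta_0<\delta_0$ and $\xi_k,\beta_{k+1}<\delta_{n_k+1}$. The $F$-closure $x$ of $\{\xi_k:k<\omega\}$ meets $[\delta_n,\delta_{n+1})$ exactly when $n\in r$. So $r\in V'[x]$. ∎

### Proof of Theorem 2(c)

A signal is a cardinal $\kappa$ of $W$ such that $\omega_1<\kappa<\omega_2$ and

> for stationarily many $x\in[\kappa]^\omega$, the set $[\kappa]^\omega\setminus W[x]$ is nonstationary.

If $\kappa=\aleph^W_{\omega\cdot\alpha+n}$, it carries the bit $n\bmod 2$. The class $W[x]$ is the union of the classes $L[a,x]$ for sets of ordinals $a\in W$. So it does not depend on the ambient extension.

*Verification of (Z1).* Clearly $Z^W=\emptyset$. Let $\omega_1<\kappa<\omega_2^M$. In $M$, write $\kappa$ as the union of a continuous increasing chain $\langle x_\xi:\xi<\omega_1\rangle$ of countably infinite sets. This chain is a club in $[\kappa]^\omega$ in every extension preserving $\omega_1$. Put $T_\xi=\{\eta:x_\eta\notin W[x_\xi]\}$.

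In every such extension, $\kappa$ is a signal exactly when $\{\xi:T_\xi\text{ is nonstationary}\}$ is stationary. Forcing that preserves stationary subsets of $\omega_1$ changes neither this set nor whether it is stationary.

*Verification of (Z2).* We force in four steps, each of which belongs to $\Gamma$.

**Step 1.** Add $\omega_1$ Cohen reals to $M$, obtaining $M_0$. This poset is $\sigma$-centered. We claim that in $M_0$ the set $[\mu]^\omega\setminus W[x]$ is stationary for every ordinal $\mu\ge\omega_2$ and every $x\in[\mu]^\omega$.

Indeed, $x$ lies in an extension $M'$ of $M$ by countably many of the Cohen reals. The model $M_0$ is a ccc extension of $M'$ and contains a real outside $M'$. By Lemma 13, $[\omega_2]^\omega\setminus M'$ is stationary. So stationarily many $y\in[\mu]^\omega$ have $y\cap\omega_2\notin M'$. No such $y$ lies in $W[x]\subseteq M'$.

**Step 2.** Choose $\lambda$ suitable for $M_0$ so that $\kappa=\lambda^+$ would carry the bit $i$. Collapse $\lambda$ to obtain $M_1=W[A]$ as in (†). This forcing adds no countable sets of ordinals and preserves stationary subsets of each $[\mu]^\omega$. By Step 1, there is no signal in $[\omega_2^M,\kappa)$. Thus $Z^{M_1}=Z^M$.

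**Step 3.** Code $A$ by a real $r$, using almost disjoint coding with an almost disjoint sequence of length $\omega_1$ from $W$. This poset is $\sigma$-centered and has size $\aleph_1$. The resulting model is $M_2=W[r]$. It satisfies CH and $\omega_2=\kappa$, and it is a $\kappa$-cc extension of $W$. So Lemma 13 applies with $V'=W$. It shows that stationarily many $x\in[\kappa]^\omega$ satisfy $W[x]=M_2$.

**Step 4.** Force with $\mathrm{Col}(\omega_1,\kappa)$, which has size $\kappa$. The new $\omega_2$ is $(\kappa^+)^W$. The stationary set from Step 3 remains stationary, and every countable subset of $\kappa$ still lies in $M_2$. So $\kappa$ is a signal. By (Z1), it is the only new one. ∎

This completes the proof of Theorem 2. Part (a) gives Theorem 1 for ccc forcing, and part (b) for cardinal-preserving forcing. Part (c) gives it for proper, semiproper and stationary-preserving forcing, and part (d) for $\omega_1$-preserving forcing.

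## 8. What remains open

The seventh class of [HLL], countably distributive forcing, is not covered: each construction above adds countable sets of ordinals.

For ccc and cardinal-preserving forcing, the models that realize exactly $\mathsf{S4}$ are generic extensions of $L$. I do not know whether $L$ itself has additional validities for these two classes. In the ccc case, Theorem 2(a) shows that any such validity fails in some ccc extension of $L$.
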